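# Quantum Curves and Commuting Operators in the Weyl Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study commuting differential operators with polynomial coefficients and a prescribed spectral curve. Berest conjectured that, for a generic curve of genus $g>1$, they form finitely many orbits under the automorphisms of the Weyl algebra. This was known to fail for $g=2$. We show that it fails in every genus: the curves with uncountably many orbits are dense, both among the hyperelliptic curves and in $\mathcal M_{g,1}$. For $g\le5$ they contain a Zariski open set of hyperelliptic curves. The operators are obtained from quantum curves by imposing non-logarithmic conditions.

## 1 Introduction

The description of commuting elements of the Weyl algebra $A_1=\mathbb C\langle v,\partial_v\rangle$ is an old problem. Dixmier [7] found a commuting pair whose spectral curve has genus one, and Mironov [16] found pairs of every genus. Further hyperelliptic families, each with a few parameters, appear in [15, 18, 20].

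The group $\operatorname{Aut}A_1$ acts on the pairs satisfying a fixed equation. Berest conjectured (see [17]) that for a generic equation the number of orbits is infinite in genus one and finite in higher genus. Mironov and Zheglov [17] proved the first statement and found special hyperelliptic curves with infinitely many orbits. Davletshina and Mironov [6] showed that a generic curve of genus two has infinitely many orbits. For a generic curve of genus $g\ge3$ we know of no previous result, even on the existence of one pair.

In another direction, Moriyama and Yamada [19] interpreted the multiplicities of a quantum curve as non-logarithmic singularities. These are divisibility conditions on the coefficients of an operator. They are transported by adjoint actions, and counting them produces operators. We use the differential version of this idea. Starting from a quantum curve of type $E_8$, we separate two exponents by an odd integer. The singularity stays non-logarithmic, and the count produces a commuting operator. Adjoint actions then remove poles and give many inequivalent realizations.

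The paper is organized as follows. In the rest of this section we state the result. Section 2 relates the non-logarithmic property to the orbits in $A_1$. The quantum $E_8$ curve is introduced in Section 3, and the commuting operators are constructed in Section 4. Sections 5 and 6 treat genus at most five and arbitrary genus, respectively. Section 7 contains a summary. The computation needed in Section 5 is given in Appendix A.

For a smooth pointed projective curve $(C,\infty)$, let $\operatorname{Orb}(C,\infty)$ be the set of $\operatorname{Aut}A_1$-orbits of injective homomorphisms $\mathcal O(C\setminus\infty)\to A_1$. For the curve
$$w^2=F(z),\qquad F\text{ monic and squarefree},\quad \deg F=2g+1,\tag{1.1}$$
these homomorphisms are the nonconstant commuting solutions of $M^2=F(L)$ in $A_1$.

**Theorem 1.1.**

1. *For $1\le g\le5$, the set $\operatorname{Orb}(C,\infty)$ is uncountable for all $F$ in a nonempty Zariski open set.*
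2. *For every $g\ge2$, the polynomials $F$ for which $\operatorname{Orb}(C,\infty)$ is uncountable are dense in the classical topology. The pointed curves with this property are also dense in $\mathcal M_{g,1}$.*

**Remark 1.2.** Thus in no genus does finiteness hold on a nonempty open set of curves (1.1). Part (2) also gives non-hyperelliptic spectral curves of every genus $g\ge3$. For $g\ge6$ we do not decide what happens for a *very general* curve, that is, outside a countable union of proper subvarieties.

## 2 Non-logarithmic property and the Weyl algebra

Put $D=x\partial_x$. An operator $\sum_jx^{-j}P_j(D)$ preserves $x^\theta\mathbb C[[x]]$ if and only if $P_j$ vanishes at $\theta,\dots,\theta+j-1$ for all $j>0$. This is the additive form of [19, Proposition 3.1]. Requiring divisibility by the two strings starting at $\pm\theta$, we obtain
$$U=\mathbb C\langle x,D,f\rangle\subset\mathbb C(x)[D],\qquad f=x^{-1}(D^2-\theta^2).$$
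The formulas
$$D=v\partial_v-\theta,\qquad x=v(v\partial_v+1-2\theta),\qquad f=\partial_v\tag{2.1}$$
embed $U$ in $A_1$ as an algebra of global twisted differential operators on $\mathbb P^1$. They also identify the skew fields of fractions.

For $p\in x\mathbb C[x]$, the adjoint action
$$\sigma_p:\quad x\mapsto x,\qquad D\mapsto D+p(x)$$
preserves $U$. It moves the conditions which describe ideals of $U$ at points $x\neq0$ (cf. [2]).

**Proposition 2.1.** *Let $\tau,c\in\mathbb C[x]$ with $\tau(0)\ne0$, and assume $\theta\neq0$ or $\tau=1$. Put*
$$E=U+U\tau^{-1}(D+c).\tag{2.2}$$
*If $C$ has positive genus and $R=\mathcal O(C\setminus\infty)$ embeds in $\{r\in\mathbb C(x)[D]:Er\subset E\}$, then $\operatorname{Orb}(C,\infty)$ is uncountable.*

*Proof.* Choose $p\in x\mathbb C[x]$ with $p\equiv-\theta-c\pmod\tau$. Then
$$E'=\sigma_p(E)=U+UT,\qquad T=\tau^{-1}(D-\theta).$$
Put $G=(D-\theta)^{-1}T$. We claim that $A_1E'=A_1G$. This is clear if $\tau=1$, so let $\theta\ne0$.

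We have $x^{-1}(D+\theta)\tau=\tau(0)x^{-1}(D+\theta)+u_0$ with $u_0\in U$. Multiplying by $T$ on the right gives
$$f=\tau(0)fG+u_0T.$$
Hence $fG$ and $(D-\theta)G=T$ belong to $E'$. Conversely, $f$ and $D-\theta=\tau T$ belong to $A_1G$. Since $vf-(D-\theta)=2\theta$, we obtain $G\in A_1E'$ and $1\in A_1G$. This proves the claim.

Therefore $r\mapsto r_p=G\sigma_p(r)G^{-1}$ embeds $R$ in $A_1$ for every such $p$. As $C$ is not rational, some $r=\sum_{i\le m}\rho_i(x)D^i\in R$ has order $m\ge1$.

The degree in $v$, the degree in $\partial_v$ and the total degree extend to conjugation-invariant degree functions on the skew field. Their values are $(2,1,3)$ on $x$ and $(1,1,2)$ on $D$. If $\deg p$ is large, the term $\rho_mp^m$ dominates $\sigma_p(r)$ for all three. Hence $r_p$ has degrees $(2n,n,3n)$, where $n=\deg(\rho_mp^m)$. So $r_p$ contains $v^{2n}\partial_v^n$, and each of its monomials $v^i\partial_v^j$ satisfies $i\le2n$ and $j\le n$. For $\varphi\in\operatorname{Aut}A_1$ it follows that
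$$\deg\varphi(r_p)=2n\deg\varphi(v)+n\deg\varphi(\partial_v).$$
Thus two elements $r_p$ with the same $\deg p$ can be related only by an affine automorphism. These form a group of dimension five.

The map $p\mapsto r_p$ is injective, as the subleading coefficient of $\sigma_p(r)$ shows. For large $\deg p$, the admissible $p$ form a variety of dimension greater than five. It cannot be covered by countably many orbits. ∎

**Remark 2.2.** The first half of the proof was suggested by the transitivity theorems for ideals in [1, 3]. It does not use them.

## 3 Quantum $E_8$ curve

Let $A(H)=\sum_{i=0}^3a_iH^i$ and $B(H)=\sum_{i=0}^4b_iH^i$. We write $\{P,Q\}=PQ+QP$ and
$$A'\circ X=\sum_ia_i\sum_{j+k=i-1}H^jXH^k,$$
so that $[X,A(H)]=-[H,A'\circ X]$. We define $B'\circ X$ in the same way. In the free algebra on $H,X$, put
$$\begin{aligned}
Y&=[H,X],\qquad \mathsf E=[H,Y]-6X^2-A(H),\qquad \mathsf Z=[X,Y]+A'\circ X,\\
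\mathsf K&=Y^2-4X^3-\{A(H),X\}-2a_2X^2-2a_3(HX^2+XHX+X^2H).
\end{aligned}$$
Then
$$[H,\mathsf Z]=[X,\mathsf E],\qquad [H,\mathsf K]=\{Y,\mathsf E\}+2[X,\mathsf Z].\tag{3.1}$$
The first identity follows from the Jacobi identity. The second follows from
$$3\{Y,X^2\}=2[H,X^3]+[X,[X,Y]],\qquad [X,A'\circ X]=-[H,\,a_2X^2+a_3(HX^2+XHX+X^2H)].$$

Let $\partial=d/du$. Let $\mathcal E$ be the algebra of series $\sum_{k\ge-n}u^kP_k(u\partial)$ with polynomial $P_k$. The $k$-th term has *weight* $k$, and the *degree* of a series is minus its lowest weight.

The algebra $\mathcal E$ acts on $\mathbb C((u))$. The anti-involution $u^*=-u$, $\partial^*=\partial$ is the adjoint for the skew-symmetric form
$$\langle\phi,\psi\rangle=\operatorname{res}\phi(-u)\psi(u)\,du.$$
We call $P$ symmetric if $P^*=P$.

**Proposition 3.1.** *For $\mathbf p=(a,b,\omega)\in\mathbb C^{10}$ there is a symmetric element $X=u^{-2}+(\text{higher weights})$, polynomial in $\mathbf p$, such that with $H=\partial$,*
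$$\mathsf E=0,\qquad \mathsf Z=B(H),\qquad \mathsf K+2B'\circ X=\omega+HQ(H).\tag{3.2}$$
*Here $Q$ has degree at most four and depends only on $a,b$. The algebra $\mathcal A_{\mathbf p}$ generated by $H,X$ has the basis $X^jY^\epsilon H^i$, $\epsilon\in\{0,1\}$. The whole family is the $\mathbb C[a,b]$-algebra defined by the first two relations, and the third relation defines its central element $\omega$.*

*Proof.* We construct $X=\sum_{\nu\ge0}X_\nu$ with $X_\nu$ of weight $\nu-2$. Use the basis $e_{j,m}=\frac12\{u^j,\partial^m\}$, which is symmetric for even $j$. Since $[\partial,e_{j,m}]=je_{j-1,m}$, no element of $[\partial,\mathcal E]$ contains a term $e_{-1,m}$.

Adding $X_\nu$ changes the weight $\nu-4$ part of $\mathsf E$ by $[\partial,[\partial,X_\nu]]-6\{u^{-2},X_\nu\}$. This map sends $e_{j,m}$ to $(j-4)(j+3)e_{j-2,m}$ plus terms with smaller $m$. Only even $j\ge0$ occur. Hence we can solve uniquely for $\nu>6$. For $1\le\nu\le6$, put $m=6-\nu$. There remains an obstruction $c\,e_{2,m}$, and the coefficient of $e_{4,m}$ is free.

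If $m>0$, then $[X,\mathsf E]$ contains $2mc\,e_{-1,m-1}$. The first identity of (3.1) gives $c=0$.

If $m=0$, that identity shows that $\mathsf Z$ is a polynomial in $\partial$ modulo weights $\ge2$. Hence $[X,\mathsf Z]\in[\partial,\mathcal E]$ modulo weights $\ge0$. The lowest term of $\{Y,\mathsf E\}$ is $-4cu^{-1}$, so the second identity gives $c=0$.

By (3.1), $\mathsf Z$ is now a polynomial in $\partial$, of degree at most four. For $m>0$, the free term $e_{4,m}$ changes its coefficient of $\partial^{m-1}$ by $14m$. We can therefore arrange $\mathsf Z=B(H)$. Then $\mathsf K+2B'\circ X$ commutes with $\partial$, so it is a polynomial in $\partial$, of degree at most five. The last free term $u^4$ changes only its constant term, by $-28$. This proves (3.2).

Give $H,X,Y$ the degrees $1,2,3$. The first two relations allow us to order monomials, and $\omega$ has leading part $Y^2-4X^3$. So the elements $\omega^kX^jY^\epsilon H^i$ span the algebra defined by these relations. The monomials $X^jY^\epsilon H^i$ have independent leading parts, which are multiples of $u^{-2j-3\epsilon}\partial^i$. The remaining assertions follow. ∎

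**Remark 3.2.** The last relation of (3.2) is a quantum Weierstrass equation for a del Pezzo surface of degree one, with $H$ as the anticanonical curve. See [8] for presentations of this kind. For constant $A$ and $B=0$ we have $X=\wp(u)$.

**Lemma 3.3.** *For each $d>0$, the parameters for which $\mathcal A_{\mathbf p}$ has a $d$-dimensional module are not Zariski dense.*

*Proof.* On pairs of $d\times d$ matrices, the first two relations of (3.2) are the critical point equations of
$$\Phi=\operatorname{tr}\Big(\tfrac12Y^2+2X^3+A(H)X-\sum_i\tfrac{b_i}{i+1}H^{i+1}\Big).$$
Consider an irreducible component of the total critical locus which dominates the $(a,b)$-space. On it, $d\Phi$ is a combination of the $da_i$ and $db_i$. So $\Phi$ is algebraic over $\mathbb C(a,b)$. Its parameter derivatives are then algebraic as well, which covers $\operatorname{tr}H^iX$ for $i\le3$ and $\operatorname{tr}H^i$ for $i\le5$.

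The equation $\mathsf E=0$ gives
$$6\operatorname{tr}H^iX^2=-\operatorname{tr}H^iA(H),\qquad \operatorname{tr}Y^2=-\operatorname{tr}\big(6X^3+A(H)X\big).$$
Together with $\Phi$, these determine the trace of the last relation of (3.2). Hence the scalar $\omega$ is algebraic over $\mathbb C(a,b)$. ∎

## 4 Commuting operators

Fix $g\ge1$ and put
$$L=H^2-\gamma X,\qquad\gamma=g(g+1).$$
The exponents of $L$ at $u=0$ are $-g$ and $g+1$.

**Theorem 4.1.** *There are $M\in\mathcal A_{\mathbf p}$ with leading part $\partial^{2g+1}+\cdots$ and a monic polynomial $F_{\mathbf p}$ of degree $2g+1$, both polynomial in $\mathbf p$, such that*
$$[L,M]=0,\qquad M^2=F_{\mathbf p}(L).$$

*Proof.* *The non-logarithmic property.* Solve $(L-z)\psi=0$ recursively, starting from $u^{-g}$. Just before the resonance we have $(L-z)\psi=cu^{g-1}+\cdots$. Since $L$ is symmetric and the form is skew,
$$0=\langle\psi,(L-z)\psi\rangle=\pm c.$$
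Thus there are solutions $\psi_1=u^{-g}+\cdots$ and $\psi_2=u^{g+1}+\cdots$ in $\mathbb C[z]((u))$. We normalize $\psi_1$ to have no term $u^{g+1}$.

Their coefficients of $z^i$ have valuations $-g+2i$ and $g+1+2i$. Denote these coefficients by $\phi_s$, where the valuation $s$ runs through
$$S=\{-g,-g+2,\dots,g-2\}\cup\{g,g+1,g+2,\dots\}.$$
Let $V$ be their closed span. It is stable under $L$. The polynomials $\langle\psi_i(z),\psi_j(z')\rangle$ are killed by $z-z'$, so $V$ is isotropic. Since $S$ and $-1-S$ are complementary in $\mathbb Z$, we have $V=V^\perp$.

*Counting the conditions.* Put $R=\{P\in\mathcal A_{\mathbf p}:PV\subset V\}$. A symmetric $P$ of degree at most $n$ belongs to $R$ if and only if
$$\langle\phi_s,P\phi_{s'}\rangle=0\qquad(s<s',\ \ s+s'<n).\tag{4.1}$$
The set $S$ arises from $\mathbb Z_{\ge0}$ by replacing $g$ elements. So there are $\lfloor n^2/4\rfloor+O(1)$ conditions. The elements $\{H^i,X^j\}$ with $i+2j\le n$ supply $\lfloor n^2/4\rfloor+n+1$ independent symmetric operators. Hence $\dim R_{\le n}\ge n-O(1)$.

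Let $P\in R$ have leading part $u^{-n}P_0(u\partial)$. Then $\deg P_0\le n$, and $P_0$ vanishes on $S\setminus(S+n)$. This set has $n+|(S+n)\setminus S|$ elements. Therefore
$$S+n\subset S,\qquad P_0(t)\propto\prod_{s\in S\setminus(S+n)}(t-s).\tag{4.2}$$
In particular, $n$ is even or $n\ge2g+1$, and the leading part is unique up to a scalar. By the count, $R$ contains an element of odd degree. If $M$ has the least odd degree $2g'+1$, then $R=\mathbb C[L]\oplus\mathbb C[L]M$.

Since $V=V^\perp$, the algebra $R$ is stable under $*$. Each leading part contains $\partial^n$, so $R$ has no nonzero antisymmetric element. Thus $*$ is the identity on $R$, and $R$ is commutative.

*The degree of $M$.* Suppose that $\mathcal A=\mathcal A_{\mathbf p}$ has no nonzero finite-dimensional module. Then $\dim\mathcal A_{\le n}\phi\ge n-O(1)$ for every nonzero vector $\phi$ in a module. To see this, pass to the associated graded module. If all $X^j\phi$ are nonzero there, so are all $X^jY\phi$, because $Y^2=4X^3$. Otherwise the graded module is finitely generated over $\mathbb C[H]$ and infinite-dimensional. In both cases every large degree occurs.

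Assume $g'>g$. By (4.2), the coefficient of $u^{-g}$ in $M\psi_2$ is a polynomial in $z$ of degree $g'-g$. At a root $z_0$, the series $\psi=\psi_2(z_0)$ satisfies $M\psi=w_0\psi$.

The class of $M-w_0$ in $\mathcal A/\mathcal A(L-z_0)$ is nonzero. Indeed, $(L-z_0)V=V$, so an equality $M-w_0=P(L-z_0)$ would give $P\in R$ of smaller odd degree. The module $\mathcal A/\mathcal A(L-z_0)$ has growth $2n+O(1)$. Hence $\dim\mathcal A_{\le n}\psi\le n+O(1)$, and $\mathcal A\psi$ is simple.

The vectors $X^jY^\epsilon\psi$ already give $n-O(1)$ elements of $\mathcal A_{\le n}\psi$ independent modulo $\mathbb C[[u]]$. So the power series $H^i\psi$ span a finite-dimensional space, which contains some $e^{\kappa u}$. By simplicity, $\mathcal A\psi$ is spanned by the $X^jY^\epsilon e^{\kappa u}$. Their valuations are $0,-2,-3,\dots$, whereas $\psi$ has valuation $g+1$. This contradiction proves $g'=g$.

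*Dependence on the parameters.* By Lemma 3.3, the system (4.1) with $n=2g+1$ has $g+2$ independent solutions for very general $\mathbf p$. By (4.2), it never has more. Its rank is therefore constant on $\mathbb C^{10}$, and $M$ can be chosen polynomially in $\mathbf p$. Completing the square gives $M^2=F_{\mathbf p}(L)$. ∎

**Example 4.2.** The pair $H=\partial_v^2+v^3+c$, $X=-v$ satisfies the relations with $A=0$, $B=-2$. Then $L=(\partial_v^2+v^3+c)^2+g(g+1)v$ is Mironov's operator [16].

## 5 Spectral curves of genus at most five

The following proposition is proved in Appendix A.

**Proposition 5.1.** *For $g\le5$, the map $(\mathbf p,c)\mapsto F_{\mathbf p}(z+c)$ is dominant onto the space of monic polynomials of degree $2g+1$.*

To pass to $A_1$, we use the following known facts.

- Every filtered quantization of a Kleinian singularity is one of the algebras $\mathcal O^\lambda$ of [5] (Losev [14]).
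- The algebra $\mathcal O^\lambda$ is a quantum Hamiltonian reduction of the differential operators on the representation space of the affine quiver, with dimension vector the minimal imaginary root $\delta$ (Holland [9]).
- For a suitable generic stability parameter, the stable representations of dimension $\delta$ form a principal bundle over a smooth projective curve (King [10]). This curve is unirational, hence it is $\mathbb P^1$.

Restricting invariant operators to the stable locus gives a homomorphism from $\mathcal O^\lambda$ to the global twisted differential operators on $\mathbb P^1$. By (2.1), this is a homomorphism $\mathcal O^\lambda\to U$ for some $\theta$.

*Proof of Theorem 1.1(1).* Let $b_4\ne0$, and filter $\mathcal A_{\mathbf p}$ by giving $H,X,Y$ the degrees $12,20,30$. Proposition 3.1 gives
$$\operatorname{gr}\mathcal A_{\mathbf p}=\mathbb C[H,X,Y]\big/\big(Y^2-4X^3+\tfrac25b_4H^5\big),$$
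with a nonzero Poisson bracket of degree $-2$. The coefficient of $H^5$ is found by taking the bracket of the relation with $X$. This is the $E_8$ singularity, so we obtain a homomorphism $\mathcal A_{\mathbf p}\to U$.

Every nonzero ideal of $\mathcal A_{\mathbf p}$ has finite codimension, since its associated graded ideal is Poisson and the singularity is isolated. As $U$ is a domain, a nonzero kernel would give a one-dimensional module. By Lemma 3.3, the map is therefore injective for $\mathbf p$ in a nonempty Zariski open set.

By Theorem 4.1 and Proposition 5.1, the coordinate ring of (1.1) embeds in $U$ for all $F$ in a nonempty Zariski open set. Proposition 2.1 with $\tau=1$ completes the proof. ∎

## 6 Spectral curves of arbitrary genus

We now allow poles at the zeros of $\tau$, which Proposition 2.1 will remove. Let $q$ be a monic cubic with $q(0)\ne0$, and consider the surface
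$$\mu^2=q(\lambda)+\varepsilon h\lambda.\tag{6.1}$$

**Definition 6.1.** A solution of (6.1) in rational functions on $C$ is *admissible* if there is an effective divisor $Z$ containing $\infty$ such that:

- $\lambda$ and $\mu$ have pole divisors $2Z$ and $3Z$, and $h$ is regular outside $Z$;
- $\kappa=h-\mu/\lambda$ has a simple pole at $\infty$ and is regular at the other points of $Z$.

Put $n=\deg Z$. Let $\mathcal L$ be a line bundle of degree $g-1+n$ with $H^0(\mathcal L(-Z))=0$. Put
$$\mathbb T=\Gamma(C\setminus Z,\mathcal L)\big/\big(\mathbb C[\lambda]H^0(\mathcal L)+\mu\,\mathbb C[\lambda]H^0(\mathcal L)\big).$$
Compare pole orders along $Z$. The two summands in the denominator are free, their sum is direct, and they account for the orders $0,2,3,\dots$. Thus $\mathbb T\simeq H^0(\mathcal L(Z))/H^0(\mathcal L)$ has dimension $n$.

We call $\mathcal L$ *good* if $\lambda$ is invertible on $\mathbb T$ and the image of $H^0(\mathcal L(\infty))$ generates $\mathbb T$ over $\mathbb C[\lambda]$. This is an open condition in families.

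**Proposition 6.2.** *If $g>0$ and $C$ has an admissible solution with $\varepsilon\ne0$ and a good line bundle, then $\operatorname{Orb}(C,\infty)$ is uncountable.*

*Proof.* Put
$$E=\big\{(a,b)\in\Gamma(C\setminus\infty,\mathcal L)[x]^{\oplus2}:\ a(\lambda)=\mu\,b(\lambda)\big\},$$
and define
$$\varepsilon D(a,b)=\Big(\varepsilon x\partial_xa+\big(q(x)+\varepsilon hx\big)b-\varepsilon x\,\frac{a-\mu b}{x-\lambda},\ \ \varepsilon x\partial_xb+a\Big).\tag{6.2}$$
The quotient is a polynomial in $x$. Near $Z$ we have
$$h+\frac{\mu}{x-\lambda}=\kappa-\sum_{i\ge1}\frac{\mu x^i}{\lambda^{i+1}},$$
so (6.2) is regular on $C\setminus\infty$. Substituting $x=\lambda$ and using (6.1), we see that $D$ preserves $E$.

Modulo $x$, the operator $\varepsilon D$ sends $(a,b)$ to $(q(0)b,a)$. Hence $D^2-\theta^2$ maps $E$ into $xE$, where $\theta^2=q(0)/\varepsilon^2\neq0$. Thus $E$ is a $U$-module. The algebra $\mathcal O(C\setminus\infty)$ acts faithfully on it by endomorphisms.

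Let $E_k$ consist of the pairs whose pole orders at $\infty$ are at most $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$. Leading coefficients identify $E_k/E_{k-1}$ with an ideal of $\mathbb C[x]$. The description of $\mathbb T$ gives
$$E_0=0,\qquad E_1/E_0=(\tau),\qquad E_k/E_{k-1}=\mathbb C[x]\quad(k\ge2),$$
where $\tau$ is the minimal polynomial of $\lambda$ on $\mathbb T$. In particular, $\tau(0)\ne0$.

By (6.2), $D$ raises the filtration by one. On leading coefficients it acts by a nonzero constant for odd $k$, and by a nonzero multiple of $x$ for even $k$. Therefore $f$ raises the filtration by two and acts by a nonzero constant.

Choose generators $e$ of $E_1$ and $e'$ of $E_2/E_1$. After rescaling $e'$, we have $\tau e'=(D+c)e$ for a polynomial $c$. Since $x$ and $\tau$ are coprime, $De'$ and $fe$ generate $E_3/E_2$. Applying $f$ repeatedly gives $E=Ue+Ue'$. Moreover, $\mathbb C(x)\otimes E$ is free over $\mathbb C(x)[D]$ with basis $e$. So $E$ has the form (2.2), and Proposition 2.1 applies. ∎

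**Remark 6.3.** Formula (6.2) is a linear problem for the second Painlevé equation, restricted to a curve in its space of initial conditions. The argument follows the rank two construction of Krichever and Novikov [13]. The idea of passing from such curves to sheaves on a noncommutative surface was suggested by the derived equivalences of Rains [21].

At $\varepsilon=0$, admissible solutions are the tangential covers of the theory of elliptic solitons [12, 22]. Their density is due to Colombo, Pirola and Previato [4]. We also need transversality, which follows from the usual calculation for isoperiodic deformations.

Let $\mathcal S$ be the space of polynomials (1.1), or a smooth chart of $\mathcal M_{g,1}$, and put $d=\dim\mathcal S$. Consider triples $(C,\Omega_1,\Omega_2)$ with $C\in\mathcal S$ and $\Omega_j\in H^0(K_C(2\infty))$. They form a manifold of dimension $d+2g+2$, with a locally defined period map to $\mathbb C^{4g}$. In a local parameter $s$ at $\infty$, write $I_j=\int\Omega_j=c_j/s+\cdots$.

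**Lemma 6.4.** *For a dense set of $C\in\mathcal S$ there is a triple with integer periods and $\mathbb R$-independent $c_1,c_2$, at which the period map is a submersion.*

*Proof.* On each curve, a differential with real periods is uniquely determined by its polar coefficient. Choose a real basis $\Omega_1,\Omega_2$ of these differentials. The failure of submersivity at this triple is a real-analytic condition on $C$. The moduli spaces are connected, so it suffices to find one hyperelliptic curve where the period map is a submersion.

Let $F$ have real roots. Choose nonzero real polynomials $p_1,p_2$ of degree at most $g$ such that $p_1\,dz/w$ has zero integral over each bounded interval where $F<0$, and $p_2\,dz/w$ has zero integral over each bounded interval where $F>0$. Each $p_j$ has a root in each of its $g$ intervals. So they have degree $g$ and are coprime. The differentials $p_1\,dz/w$ and $ip_2\,dz/w$ have real periods.

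If a variation $(\dot F,\dot p_1,\dot p_2)$ preserves the periods, the variation of $p_j\,dz/w$ is $d(r_j/w)$ with $\deg r_j\le g+1$. That is,
$$2F\dot p_j-p_j\dot F=2Fr_j'-r_jF'.$$
Evaluating at the roots of $F$ shows that $r_1p_2-r_2p_1\in\mathbb CF$. By coprimality, the pairs $(r_1,r_2)$ with this property form a space of dimension at most three. Each pair determines $\dot F$ at the roots of $F$, and hence the whole variation. The source has dimension $4g+3$, so the period map is a submersion.

At any such point we can perturb the periods to rational numbers and then clear denominators. ∎

*Proof of Theorem 1.1(2).* Take a triple as in Lemma 6.4. We construct a solution with $\varepsilon=0$ and deform it.

*The elliptic solution.* Put $\Lambda=\mathbb Zc_1+\mathbb Zc_2$, and let $\eta$ be the quasi-period map of its Weierstrass function $\zeta$. Define
$$\alpha=c_2I_1-c_1I_2,\qquad k=\eta(c_2)I_1-\eta(c_1)I_2,$$
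normalized by $\alpha(\infty)=0$. Then $\alpha$ defines a nonconstant map $\pi:C\to\mathbb C/\Lambda$, of some degree $n$. By Legendre's relation, $k$ has a simple pole at $\infty$. The functions
$$\lambda=\wp(\alpha)+\mathrm{const},\qquad\mu=-\tfrac12\wp'(\alpha),\qquad h=\zeta(\alpha)-k$$
are single-valued. They form an admissible solution with $\varepsilon=0$ and $Z=\pi^*(0)$. We choose the constant so that $q(0)\ne0$. The residue theorem for $h\,d\alpha$ gives $n=\operatorname{res}_\infty k\,d\alpha$. Hence $\infty$ has multiplicity one in $Z$.

*A good line bundle.* Here $\mathbb T$ is the space of sections of the cokernel of $H^0(\mathcal L)\otimes\mathcal O\to\pi_*\mathcal L$. The line bundles $\mathcal N$ of degree $g-1$ with $H^1(\mathcal N(\infty))\ne0$ form a subset of codimension two. Thus, for general $\mathcal L$, we have $H^1(\mathcal L(\infty-\pi^*t))=0$ for every $t\in\mathbb C/\Lambda$. Consequently $H^0(\mathcal L(\infty))$ generates $\mathbb T$ over $\mathbb C[\lambda,\mu]$.

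Twisting $\mathcal L$ by the pullback of a line bundle of degree zero translates the support of $\mathbb T$. After a general translation, $\lambda$ is finite, nonzero, unramified and injective on this support. Then $\mathcal L$ is good.

*The deformation.* Compactify (6.1) as a sextic in $\mathbb P(1,1,2,3)$, with coordinates $(s_0:h:\lambda:\mu)$. The boundary $s_0=0$ is anticanonical. Blow up its smooth point $(0:1:1:1)$. Near the exceptional curve, $\kappa$ is regular away from the strict transform of the boundary.

Our solution therefore gives a map from $C$ to the smooth locus of the blown-up surface. It meets the strict transform of the boundary only at $\infty$, transversally and away from the exceptional curve. The pullback of the tangent bundle has Euler characteristic $1+2(1-g)$.

Now vary $C\in\mathcal S$, the three coefficients of $q$, and $\varepsilon$. Require $\infty$ to remain on the boundary. By the lower bound for the dimension of a relative Hom scheme [11, Theorem II.1.7], the space of these maps has local dimension at least
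$$d+4+(3-2g)-1=d+6-2g.$$
All nearby maps are admissible solutions.

A nearby solution with $\varepsilon=0$ determines $\alpha$ and $k=\zeta(\alpha)-h$. Hence it determines a triple with the original integer periods. By Lemma 6.4, these triples form a manifold of dimension $d+2-2g$. A triple fixes $\Lambda$ up to scale, leaving two parameters in $q$ and an additive constant in $h$. So the locus $\varepsilon=0$ has local dimension at most $d+5-2g$.

It follows that there are arbitrarily close admissible solutions with $\varepsilon\ne0$. The good line bundle extends to them, and Proposition 6.2 applies. Since the curves of Lemma 6.4 are dense, the theorem follows. ∎

## 7 Summary and discussions

We obtained the following results.

- The quantum $E_8$ curve gives a ten-parameter family of commuting pairs in every genus (Theorem 4.1).
- For $g\le5$, a generic hyperelliptic curve is a spectral curve in $A_1$ with uncountably many orbits (Section 5).
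- In every genus, the curves with uncountably many orbits are dense (Section 6).

Some questions remain.

- The bound $g\le5$ is sharp for the family of Section 4, since $2g+1\le11$ is necessary for dominance. We do not know whether a very general curve of large genus has any realization in $A_1$.
- Section 6 applies to any family of pointed curves for which Lemma 6.4 holds. It would be interesting to verify it for the curves $w^m=z^n+\cdots$ with $m,n$ coprime.
- The multiplicative quantum curves of [19] should give similar results for $q$-difference operators.

## A Trigonometric expansion

We prove Proposition 5.1 by expanding around $X=\frac13+\sinh^{-2}u$.

Let $\mathcal O=\mathbb C[[\alpha_0,\dots,\alpha_3,d_0,\dots,d_5]]$, with maximal ideal $\mathfrak m$. We use series $\sum_jx_j(\xi)t^j$ over $\mathcal O$ which, modulo each power of $\mathfrak m$, have polynomial coefficients and are bounded below in $j$. Their product is defined by the action
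$$x(\xi)t^j:\ e_\kappa\mapsto x(\kappa+j)\,e_{\kappa+2j}.$$
One may think of $e_\kappa=e^{\kappa u}$ and $t=e^{2u}$. Put $\delta x=x(\xi+1)-x(\xi-1)$.

**Lemma A.1.** *The relations (3.2) have a solution with parameters in $\mathcal O$, of the form $H=\varphi(\xi)$, $X=\sum x_j(\xi)t^j$, such that*
$$A=-\tfrac23+\sum_i\alpha_iH^i,\qquad\varphi(0)=0,\qquad x_1=4,\qquad x_{-1}=\tfrac14\Delta,$$
*where $\Delta-\sum d_i\xi^i$ is divisible by $\xi^6$ and has coefficients in $\mathfrak m^2$. Modulo $\mathfrak m$, we have $\varphi=\xi$ and $X=\frac13+\sum_{j>0}4jt^j$. Moreover, for $j>0$,*
$$x_{-j}t^{-j}\equiv4j\big(\tfrac1{16}\Delta t^{-1}\big)^j\pmod{\mathfrak m^{j+1}},\tag{A.1}$$
*and $x_{-j}$ has coefficients in the $j$-th power of the ideal generated by those of $\Delta$.*

*Proof.* We proceed by powers of $\mathfrak m$. A correction to $x_j$ enters the $t^j$-term of $\mathsf E$ with the factor $4(j^2-1)$, and otherwise affects only higher terms. A correction $\dot\varphi$ enters the $t$-term as $16\,\delta\dot\varphi$. So, for any choice of the correction to $\Delta$, we can remove all terms except one of the form $c(\xi)t^{-1}$.

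The $t^0$-term of the first identity in (3.1) gives $\delta c=0$. Thus $c$ is constant, and $\mathsf Z$ is diagonal to this order. The $t^0$-term of the second identity then gives $16c=0$.

A correction $\dot\Delta$ changes $\mathsf Z$ by $4\delta\dot\Delta$. We can therefore choose the terms of $\Delta$ of degree at least six so that $\mathsf Z=B(H)$ with $\deg B\le4$. The central element $\omega$ commutes with $H$ and $X$, so it belongs to $\mathcal O$.

The last assertions follow from the recursion for the negative terms. At leading order it is the same as the recursion for the positive terms. ∎

Put $\bar z=-\gamma/3$ and fix $0\le k\le g$. Let $L-z$ act on series in the vectors $e_{k+\eta+2j}$, where $\eta$ and $z-\bar z-k^2$ are formal variables. All diagonal entries are invertible except those at $\pm k+\eta$. Eliminating the other vectors gives a $2\times2$ matrix, or a $1\times1$ matrix if $k=0$. Denote its determinant by $\mathcal D_k(\eta,z)$. Its entries are the usual sums over paths through the eliminated vectors.

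**Lemma A.2.** *We have*
$$F=(z-z_0)\prod_{k=1}^g\big((z-z_k)^2-\Gamma_k\big),\qquad z_k\equiv\bar z+k^2,\quad\Gamma_k\equiv0\pmod{\mathfrak m}.$$
*Up to a unit, the $k$-th factor is the critical value of $\mathcal D_k$ in $\eta$. For $k\ge1$ there is a constant $\rho_k\ne0$ such that*
$$\Gamma_k\equiv\rho_k^2\,16^{-k}\,\Delta(1-k)\Delta(3-k)\cdots\Delta(k-1)\pmod{\mathfrak m^{k+1}}.\tag{A.2}$$

*Proof.* Modulo $\mathfrak m$, the operator $L$ has the eigenvector
$$e^{\kappa u}\,{}_2F_1\big(-g,g+1;\kappa+1;\,t/(t-1)\big).$$
For $1\le k\le g$, its coefficient of $t^k$ has a pole at $\kappa=-k$. Hence the entry from $e_{-k}$ to $e_k$ has a nonzero constant term $\rho_k$. The cokernel of $L-z$ is therefore the cyclic module defined by $\mathcal D_k$. The operator $M$ acts on it by a function $w$ with $w^2=F(z)$.

Modulo $\mathfrak m$, the diagonal part $m(\xi)$ of $M$ is monic of degree $2g+1$. It is odd, since $m(\xi)^2=F(\xi^2+\bar z)$. On the two branches of $\mathcal D_k=0$ we have $w=m(\pm k+\eta)$. Thus $m(k)=m(-k)$, and
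$$m(\xi)=\xi\prod_{k=1}^g(\xi^2-k^2).$$
This gives the factorization of $F$. The linear part of $w$ is $m'(k)\eta\ne0$, so $z,w$ generate the local ring of $\mathcal D_k=0$. Comparing discriminants over the $z$-line proves the second assertion.

If the entry from $e_k$ to $e_{-k}$ is omitted, the critical value is a square up to a unit. Modulo $\mathfrak m^{k+1}$, only decreasing paths contribute to that entry. By (A.1), its leading term is $\rho_k16^{-k}\Delta(1-k)\cdots\Delta(k-1)$. This gives (A.2). ∎

**Lemma A.3.**

1. *There are constants $\beta_k$ such that*
$$z_k-\beta_k\Gamma_1\equiv\bar z+k^2+\Pi(k)\pmod{\mathfrak m^2}\qquad(0\le k\le g).$$
*Here $\Pi$ is an even polynomial, linear in $\alpha_0,\alpha_2,d_0,d_2,d_4$. The contributions of $\alpha_0,\alpha_2,d_4$ have leading terms $-\frac34\alpha_0k^2$, $-\frac14\alpha_2k^4$, $-\frac32d_4k^6$. Those of $d_0,d_2$ have degree at most four.*
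2. *Let $m=1$ or $3$. Set all variables except $\alpha_m,d_5$ to zero, and work modulo $(\alpha_m^2,d_5^2)$. Then $\Gamma_1=0$, and $z_k$ is an even polynomial in $k$ of the form*
$$z_k=\bar z+k^2+\alpha_md_5\Big(-\frac{315}{16(m+6)}k^{m+7}+\text{lower terms}\Big).$$

*Proof.* In both cases, terms quadratic in $\Delta$ vanish. Put $\ell_0=\varphi^2-\gamma x_0$. Eliminating the two neighbouring vectors changes this diagonal value to
$$\ell(\kappa)=\ell_0(\kappa)+\gamma^2\sum_\pm\frac{\Delta(\kappa\pm1)}{\ell_0(\kappa)-\ell_0(\kappa\pm2)}.\tag{A.3}$$
For $k\ge2$, the number $z_k$ is the common value at the crossing $\ell(k+\eta)=\ell(-k+\eta)$. For $k=0$, it is the critical value of $\ell$. For $k=1$, the two resonant terms in (A.3) are replaced by the off-diagonal entries of the block.

To first order, $z_k$ is obtained by averaging the corrections at $\kappa=\pm k$, with the resonant terms omitted. The linearized equations respect parity, so only the even parts of $A$ and $\Delta$ contribute. The only non-polynomial contribution is a multiple of $d_0$, and $\Gamma_1\equiv\gamma^2d_0$. This proves the form of the expansion in (1).

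In case (2), $\Delta$ is divisible by $d_5\xi^5$. So (A.3) is a polynomial, and its resonant terms are divisible by $d_5\eta^3$. The critical point satisfies $\eta\in(\alpha_m,d_5)$, so these terms do not affect the critical value. The crossing description therefore holds for $k=1$ as well, and $\Gamma_1=0$. The equation
$$\frac{\ell(k+\eta)-\ell(-k+\eta)}{k}=0$$
is $4\eta$ plus a polynomial in $k^2,\eta$ with nilpotent coefficients. Thus $z_k$ is a polynomial in $k^2$, including at $k=0$.

It remains to compute the leading coefficients. Give $\xi,\alpha_i,d_i$ the weights $1,-i,-i$. By the recursion, $\varphi$ has weight at most one, and $x_j,\Delta$ have weight at most zero. In the top weight, shifts can be dropped and differences become derivatives.

Write $x=x_0$ and $\varphi'=d\varphi/d\xi$. To first order in $\Delta$, the terms $t^0,t^1,t^2$ of $\mathsf E=0$ and the diagonal term of $\mathsf Z$ give
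$$6x^2+12\Delta+A=0,\qquad\varphi'^2=3x+\frac{\Delta}{2x},\qquad B=8\frac{d}{d\xi}(\Delta\varphi')+x\frac{dA}{dH}.\tag{A.4}$$
Here we used $x_2=8/(3x)$ at $\Delta=0$. Put $r=\sqrt{-3A/2}$. Then $x=r/3-3\Delta/r$, and the last equation of (A.4) becomes
$$-2B=\frac{d}{dH}\Big(\frac8{27}r^3-16r\Delta\Big).$$

Take $A=-\frac23+\alpha_mH^m$ and a single variable $d_i$. In case (2), the condition $\deg B\le4$ excludes a term $\alpha_md_5H^{m+5}$ from $r\Delta$. So, in the orders we need, $r\Delta=d_iH^i$. From $r=1-\frac34\alpha_mH^m$ and (A.4) we obtain
$$\frac{d\xi}{dH}=r^{-1/2}+\frac{15}4d_iH^ir^{-7/2}=1+\frac38\alpha_mH^m+\frac{15}4d_iH^i+\frac{315}{32}\alpha_md_iH^{m+i}.$$
The top-weight part of $\ell$ is $H^2$. The crossing condition is therefore $\xi(H)-\xi(-H)=2k$, with $z_k=H^2$. Solving it gives all the stated coefficients. ∎

*Proof of Proposition 5.1.* Define $\pi_0,\dots,\pi_g$ by interpolation:
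$$z_k-\beta_k\Gamma_1=\sum_{j=0}^g\pi_jk^{2j}\qquad(0\le k\le g).$$
The $\pi_j$ and $\Gamma_k$ are formal coordinates on the space of polynomials $F$. Translation of $z$ changes only $\pi_0$. It suffices to show that the lowest homogeneous parts of
$$\Gamma_1,\dots,\Gamma_g,\qquad\pi_1-1,\ \pi_2,\dots,\pi_g$$
are algebraically independent. We group the variables as the $d_i$, then $(\alpha_0,\alpha_2)$, then $(\alpha_1,\alpha_3)$. The Jacobian is block triangular in these groups.

By (A.2), the lowest parts of the $\Gamma_k$ generate the same field as $d_0$ and $\Delta(j)\Delta(-j)$ for $1\le j<g$. Here $\Delta=\sum_{i\le5}d_i\xi^i$. For $g\ge3$, the linear part of $\pi_3$ is $-\frac32d_4$.

The six functions $d_0$, $d_4$ and $\Delta(j)\Delta(-j)$, $1\le j\le4$, are independent. Indeed, at $\Delta=1+\xi^3$, a tangent vector annihilating them has the form $\dot d_2\xi^2+\xi\,o(\xi^2)$ with $\deg o\le2$. It satisfies $s\,o(s)=\dot d_2$ at $s=1,4,9,16$, so it is zero.

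By Lemma A.3(1), the linear parts of $\pi_1-1$ and $\pi_2$ are triangular in $(\alpha_0,\alpha_2)$, with nonzero diagonal. They do not involve $\alpha_1,\alpha_3$.

Finally, $\pi_4$ and $\pi_5$ have no linear part. By Lemma A.3(2), $\pi_4$ contains $\alpha_1d_5$, while $\pi_5$ contains $\alpha_3d_5$ and does not contain $\alpha_1d_5$. So the Jacobian of their quadratic parts in $(\alpha_1,\alpha_3)$ is nonzero where only $d_5$ is nonzero.

For $g<5$ we use only the rows which occur. In each case the Jacobian has full rank, and the map is dominant. ∎
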